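\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublemma}{}[thm]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Well-quasi-ordering lattice path and laminar polymatroids]
{The well-quasi-ordered classes of lattice path and laminar matroids and polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $P_n$ be the truncation to rank $n$ of the direct sum of two
  $n$-element circuits.  We prove that a minor-closed class of lattice
  path matroids, or of laminar matroids, is well-quasi-ordered if and
  only if it contains only finitely many of the matroids $P_n$.  Hence
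  all but finitely many excluded minors for any such class belong to a
  few known families.  These results follow from a theorem on
  polymatroids that are defined by upper and lower bounds on a laminar
  family; these include all lattice path polymatroids.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{polymatroid} on a finite set $E$ is a non-decreasing,
submodular function $\rho:2^E\to\Z$ with $\rho(\emptyset)=0$.
Matroids are the polymatroids in which each element has rank at most
$1$.  For $x\in\Z^E$ and $S\subseteq E$, let $x(S)=\sum_{e\in S}x_e$.
A polymatroid is determined by its set of \emph{bases},
$$\B(\rho)=\{x\in\Z^E\,:\,x(E)=\rho(E)\text{ and }x(S)\leq\rho(S)
\text{ for all }S\subseteq E\};$$ see Herzog and Hibi \cite{HH}.  We
identify the bases of a matroid with their characteristic vectors.

Consider the lattice paths, with north and east steps, that lie
between two given paths with the same endpoints.  Recording which
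steps of each path go north gives the bases of a \emph{lattice path
  matroid} \cite{BMN}.  Recording instead how many north steps lie on
each vertical line gives the bases of a \emph{lattice path
  polymatroid} \cite{Schweig}.  In both cases, the bases are described
by bounds on the coordinates and on the sums $x_1+x_2+\cdots+x_i$.

A family of sets is \emph{laminar} if any two of its members are
disjoint or comparable.  We call a polymatroid $\rho$ on $E$
\emph{bilaminar} if there is a laminar family $\mathcal{L}$ of subsets
of $E$, and integers $\ell(S)$ and $h(S)$ for $S\in\mathcal{L}$, with
\begin{equation}\label{eq:bilaminar}
  \B(\rho)=\{x\in\Z^E\,:\,x(E)=\rho(E)\text{ and }
  \ell(S)\leq x(S)\leq h(S)\text{ for all }S\in\mathcal{L}\}.
\end{equation}
Lattice path matroids and lattice path polymatroids are bilaminar.  So
are the \emph{laminar matroids}, whose independent sets are defined by
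upper bounds on a laminar family, and so are their duals.  (Bilaminar
matroids are called generalized laminar matroids in \cite{AY}, but
that name has also been used for other classes.)

The excluded minors are known for lattice path matroids (Bonin
\cite{Bonin}), laminar matroids (Fife and Oxley \cite{FO}), and
lattice path polymatroids (Bonin, Chun, and Fife \cite{BCF}).  Each
list is infinite but consists of a few explicit families.  To describe
the excluded minors for all minor-closed subclasses of such a class,
one must understand the infinite antichains inside it.  One antichain
is well known.  For $n\geq2$, let $P_n$ be the truncation of
$U_{n-1,n}\oplus U_{n-1,n}$ to rank $n$.  These matroids are both
lattice path and laminar, and they are the excluded minors for the
class of nested matroids \cite{OPR}.  In the other direction, Bonin
and de Mier \cite{BM} showed that nested matroids are
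well-quasi-ordered, and Jose and Mayhew \cite{JM} showed the same for
lattice path matroids of bounded branch-width.  Geelen, Gerards, and
Whittle \cite{GGW} had earlier treated matroids of bounded
branch-width over a fixed finite field.

We show that the matroids $P_n$ are the only obstruction: a
minor-closed class of bilaminar matroids contains an infinite
antichain if and only if it contains infinitely many of them.  There
is no hypothesis on branch-width or representability.  The theorems of
\cite{BM} and \cite{JM} are special cases, the second because the
branch-width of $P_n$ tends to infinity.  It follows that if a
minor-closed class of lattice path matroids, or of laminar matroids,
contains only finitely many $P_n$, then all but finitely many of its
excluded minors are matroids $P_n$ or appear in \cite{Bonin} or
\cite{FO}.  It also follows that excluding one matroid $N$ from the
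lattice path matroids, or from the laminar matroids, leaves a
well-quasi-ordered class exactly when at most one set of $r(N)$
elements of $N$ is dependent.  We obtain these results from the
corresponding theorem for bilaminar polymatroids, with no bound on the
ranks of elements, under the order given by embedded minors.

Section \ref{sec:background} treats well-quasi-orders, embedded
minors, and a description of bilaminar polymatroids by flows on trees.
In Section \ref{sec:Pn}, we define the polymatroids of type $P_n$ and
give a condition that forces one to occur.  In Section
\ref{sec:structure}, we show that if none of large rank occurs, then
the polymatroid is built from nested pieces, joined along separations
of bounded order.  The main result, Theorem \ref{thm:main}, and its
consequences are proved in Section \ref{sec:main}.

\section{Background}\label{sec:background}

A sequence $q_1,q_2,\ldots$ in a quasi-ordered set is \emph{bad} if
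there are no $i<j$ with $q_i\leq q_j$.  The set is
\emph{well-quasi-ordered} if it has no infinite bad sequence.  Finite
unions and finite products of well-quasi-ordered sets are
well-quasi-ordered.  Order finite sequences by setting
$(q_1,\ldots,q_k)\leq(q'_1,\ldots,q'_l)$ if there are
$i_1<\cdots<i_k$ with $q_t\leq q'_{i_t}$ for all $t$.  Higman's lemma
\cite{Higman} states that the finite sequences from a
well-quasi-ordered set are well-quasi-ordered.  For matroid
terminology, see \cite{Oxley}.

Under deletion and contraction alone, the one-element polymatroids
already form an infinite antichain.  We therefore use the embedded
minors of Baker, Huh, Kim, Kummer, and Lorscheid \cite{BHKKL}, allowing
also relabeling and the removal of constant coordinates.  It is
convenient to define this order for arbitrary sets of vectors.

A \emph{box} is a product of finite intervals of integers.  Let
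$\F\subseteq\Z^F$ and $\F'\subseteq\Z^{F'}$ be finite and nonempty.
An injection of $F$ into $F'$ induces a map $\iota:\Z^F\to\Z^{F'}$
that sets the remaining coordinates to $0$.  An \emph{embedding} of
$\F$ in $\F'$ is a map $\phi(x)=\iota(x)+\tau$, with $\tau\in\Z^{F'}$,
for which
$$\phi(\F)=\F'\cap Q$$
for some box $Q$.  We can always take $Q$ to be the image under $\phi$
of the smallest box that contains $\F$.  We write $\F\preceq\F'$ if
there is an embedding.  A composition of embeddings is an embedding,
so $\preceq$ is a quasi-order.  A polymatroid $\sigma$ is an
\emph{embedded minor} of $\rho$, written $\sigma\preceq\rho$, if
$\B(\sigma)\preceq\B(\rho)$.

Deleting or contracting $e$ amounts to fixing $x_e$ at its least or
greatest value, so minors are embedded minors.  Substituting $\phi(x)$
into equation (\ref{eq:bilaminar}) and adding the bounds that define
$Q$ shows that embedded minors of bilaminar polymatroids are
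bilaminar.  For matroids, the next lemma shows that the two orders
differ only in their treatment of loops and coloops.

\begin{lemma}\label{lem:matroid}
  Let $M$ be a matroid and let $\sigma\preceq M$.  If each coordinate
  is non-constant on $\B(\sigma)$ and has least value $0$, then
  $\sigma$ is isomorphic to a minor of $M$.
\end{lemma}

\begin{proof}
  Let $\phi=\iota+\tau$ be an embedding.  Each coordinate in the image
  of the ground set of $\sigma$ takes both values $0$ and $1$ on
  $\phi(\B(\sigma))$, so $\tau$ is $0$ there.  Let $C$ and $D$ be the
  sets of other elements of $M$ at which $\tau$ is $1$ and $0$,
  respectively.  Then $\phi(\B(\sigma))$ is the nonempty set of bases
  of $M$ that contain $C$ and avoid $D$, so $\sigma$ is isomorphic to
  $M/C\backslash D$.
\end{proof}

We next turn to flows.  Let $T$ be a tree with at least one edge, and
let $L$ be its set of leaves.  An \emph{arc} is an edge with a
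direction, and $\bar\ep$ is the reverse of the arc $\ep$.  Directed
paths do not repeat edges.  A vertex or edge is \emph{beyond} $\ep$ if
it is in the component that contains the head of $\ep$ when the edge
of $\ep$ is deleted.  Let $L_\ep$ be the set of leaves beyond $\ep$.
A \emph{flow} is a vector $x\in\Z^L$ with $x(L)=0$; its value on $\ep$
is $x(\ep)=x(L_\ep)$.  Thus, $x(\bar\ep)=-x(\ep)$, and we have
\emph{conservation}: the values on the arcs that leave any non-leaf
vertex add to $0$.

A \emph{tree system} on $T$ is a finite nonempty set $\B$ that
consists of all flows that satisfy given upper bounds on some of the
arcs.  Let $a(\ep)$ and $b(\ep)$ be the least and greatest values of
$x(\ep)$ for $x\in\B$.  Thus, $a(\ep)=-b(\bar\ep)$, and a flow $x$ is
in $\B$ if and only if $a(\ep)\leq x(\ep)\leq b(\ep)$ for all $\ep$.
The \emph{width} of $\ep$, and of its edge, is $b(\ep)-a(\ep)$.  A
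\emph{filling} of $\ep$ is the restriction to $L_\ep$ of a member of
$\B$, and $\F(\ep)$ is the set of fillings of $\ep$.  We will often
use the following observation: if the restriction of a flow to $L_\ep$
is a filling, then the flow satisfies the bounds on $\ep$ and on every
edge beyond $\ep$.

Let $\rho$ be as in equation (\ref{eq:bilaminar}), with $|E|\geq2$.
We may assume that $\mathcal{L}$ contains $E$ and all singletons, but
not $\emptyset$.  Let $T$ be the Hasse diagram of $\mathcal{L}$ with a
new leaf $*$ joined to the vertex $E$.  Extending each basis by
$x_*=-\rho(E)$ gives a tree system on $T$, which we call a \emph{tree
  system of $\rho$}.  The arc that leaves $*$ has width $0$, and its
set of fillings is $\B(\rho)$.  The width of the edge above
$S\in\mathcal{L}$ is $\rho(S)+\rho(E-S)-\rho(E)$, the usual
connectivity of $S$.

\begin{lemma}\label{lem:chain}
  For each arc $\ep$ of a tree system, there is a coordinatewise
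  increasing sequence of fillings of $\ep$ whose sums are
  $a(\ep),a(\ep)+1,\ldots,b(\ep)$.
\end{lemma}

\begin{proof}
  Let $x,x'\in\B$ with $x(\ep)<x'(\ep)$.  By conservation for $x'-x$,
  we can extend $\ep$ to a directed path, from a leaf to a leaf, such
  that $x(\delta)<x'(\delta)$ for each of its arcs $\delta$.  Add one
  unit to $x$ along this path.  The value of the new flow on each arc
  is between those of $x$ and $x'$, so the new flow is in $\B$.  Its
  restriction to $L_\ep$ is that of $x$ plus a unit vector.  The lemma
  follows by starting with $x(\ep)=a(\ep)$ and $x'(\ep)=b(\ep)$ and
  repeating this step.
\end{proof}

Let $\ep_0,\ep_1,\ldots,\ep_m$ be a directed path, where $m\geq0$.
For $1\leq t\leq m$, the \emph{side arcs at $t$} are the arcs, other
than $\bar\ep_{t-1}$ and $\ep_t$, that leave the tail of $\ep_t$.  The
leaves beyond side arcs are the \emph{side leaves}.  Let $I_t$ be the
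sum of the integer intervals $[a(\delta),b(\delta)]$ over the side
arcs $\delta$ at $t$; an empty sum is $\{0\}$.  A sequence
$y=(y_0,\ldots,y_m)$ of integers is \emph{admissible} if
$y_{t-1}-y_t\in I_t$ for all $t$.  For an integer $k$, we write $y+k$
for $(y_0+k,\ldots,y_m+k)$.  The set of admissible sequences is closed
under adding integers in this way, and under coordinatewise maxima and
minima.  The \emph{profile} of a flow $x$ is
$(x(\ep_0),\ldots,x(\ep_m))$.

If $y$ is admissible, then, by Lemma \ref{lem:chain}, we can choose
fillings of the side arcs so that the sums of those at $t$ add to
$y_{t-1}-y_t$.  Together they form a vector $z$ on the side leaves,
which we call a \emph{side vector for $y$}.  Any flow that agrees with
$z$ on the side leaves has profile $y+k$ for some $k$, and it
satisfies the bounds on and beyond all side arcs.

Part (3) of the next lemma plays the role that Tutte's linking theorem
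plays in \cite{GGW}.

\begin{lemma}\label{lem:path}
  Let $\ep_0,\ldots,\ep_m$ be a directed path in a tree system $\B$.
  \begin{enumerate}
  \item The sequences $\mathbf{a}=(a(\ep_t))_t$ and
    $\mathbf{b}=(b(\ep_t))_t$ are admissible.
  \item Some member of $\B$ has profile $\mathbf{b}$.
  \item If no arc of the path has smaller width than $\ep_m$, then
    $\F(\ep_m)\preceq\F(\ep_0)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The profiles of members of $\B$ are admissible by conservation.
  Their minimum is $\mathbf{a}$ and their maximum is $\mathbf{b}$, so
  (1) holds.  For (2), combine a side vector for $\mathbf{b}$ with a
  filling of $\bar\ep_0$ with sum $-b(\ep_0)$ and a filling of $\ep_m$
  with sum $b(\ep_m)$.

  For (3), let $z$ be a side vector for $\mathbf{a}$.  Let
  $s\in\F(\ep_m)$, say with sum $a(\ep_m)+k$.  The hypothesis gives
  $\mathbf{a}\leq\mathbf{a}+k\leq\mathbf{b}$.  Combining $z$ and $s$
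  with a filling of $\bar\ep_0$ with sum $-a(\ep_0)-k$ therefore gives
  a member of $\B$, so $(z,s)\in\F(\ep_0)$.  Conversely, if
  $(z,s)\in\F(\ep_0)$, then $s\in\F(\ep_m)$.  Thus, $s\mapsto(z,s)$ is
  an embedding.
\end{proof}

\section{Polymatroids of type $P_n$}\label{sec:Pn}

The bases of $P_n$ are all $n$-element subsets of its ground set
except for two complementary circuit-hyperplanes.  Partition each of
these two sets into at least two blocks, and regard the blocks as the
elements of a polymatroid, in which the rank of a set of blocks is the
rank of their union.  We say that this polymatroid has \emph{type
  $P_n$}.  If the vectors $\lambda$ and $\mu$ list the sizes of the
blocks in the two partitions, then its set of bases is
\begin{equation}\label{eq:type}
  \bigl\{x\,:\,0\leq x\leq(\lambda,\mu)\text{ and }x\text{ has sum }n\bigr\}
  -\bigl\{(\lambda,0),(0,\mu)\bigr\}.
\end{equation}
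These polymatroids are bilaminar.  Since $\lambda$ and $\mu$ each have
at least two entries, every coordinate attains both its lower bound
and its upper bound on the set (\ref{eq:type}).  In particular, $P_n$
is the only matroid of type $P_n$.  Taking $\lambda=(1,n-1)$ and
$\mu=(n-1,1)$ gives a lattice path polymatroid with four elements; see
Figure \ref{fig:type}.

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=0.7]
    \draw (1,0) grid (2,1);
    \draw (2,1) grid (3,4);
    \draw (3,4) grid (4,5);
    \node at (0.75,0.5) {$1$};
    \foreach \y in {0.5,1.5,2.5,3.5} \node at (1.75,\y) {$2$};
    \foreach \y in {1.5,2.5,3.5,4.5} \node at (2.75,\y) {$3$};
    \node at (3.75,4.5) {$4$};
  \end{tikzpicture}
  \caption{A lattice path polymatroid of type $P_5$.  Each north step
    is labeled by the coordinate to which it contributes.}
  \label{fig:type}
\end{figure}

\begin{lemma}\label{lem:antichain}
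  If $\sigma$ has type $P_m$, $\rho$ has type $P_n$, and
  $\sigma\preceq\rho$, then $m=n$.
\end{lemma}

\begin{proof}
  Call a vector a \emph{gap} of a polymatroid if it lies in the
  smallest box that contains the bases and has the same sum as the
  bases, but is not a basis.  An embedding maps gaps to gaps and
  preserves $\ell^1$-distance.  A polymatroid of type $P_n$ has
  exactly two gaps, and the distance between them is $2n$.
\end{proof}

A \emph{nonbasis} of a matroid $N$ is a dependent set of $r(N)$
elements.

\begin{lemma}\label{lem:proper}
  Each proper minor of $P_n$ has at most one nonbasis.  Conversely, a
  matroid with at most one nonbasis is isomorphic to a minor of $P_n$
  for all sufficiently large $n$.
\end{lemma}

\begin{proof}
  Let $H_1$ and $H_2$ be the nonbases of $P_n$.  Write a minor as
  $P_n/C\backslash D$, where some basis contains $C$ and avoids $D$.
  Its nonbases correspond to those of $H_1$ and $H_2$ that contain $C$
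  and avoid $D$.  Both do so only if $C=D=\emptyset$.

  If $N$ has exactly one nonbasis $X$, then identify $X$ with a proper
  subset of $H_1$, and $E(N)-X$ with a subset of $H_2$, and let
  $C=H_1-X$.  If $N$ is uniform, then identify $E(N)$ with any subset
  of $E(P_n)$, and let $C$ be a set of $n-r(N)$ other elements that
  meets both $H_1$ and $H_2$.  In each case, contracting $C$ and
  restricting to $E(N)$ gives $N$.
\end{proof}

We now show how to find a polymatroid of type $P_n$ in a tree system
$\B$.  An arc is \emph{inner} if neither end is a leaf.  Start with
the inequalities $x(\ep)\leq b(\ep)$, one for each arc.  As long as
the inequality for some inner arc can be discarded without changing
the set of flows that satisfy the system, discard it.  We fix one
outcome of this process and call the inner arcs whose inequalities
remain \emph{essential}.  The inequalities for arcs at leaves are all
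retained.  Two distinct arcs are \emph{opposed} if no directed path
contains both; for example, $\ep$ and $\bar\ep$ are opposed.

\begin{lemma}\label{lem:opposed}
  Let $w\geq2$, and let $\ep$ and $\ep'$ be opposed essential arcs of
  a tree system $\B$.  If each edge of the shortest path that contains
  their edges has width at least $w$, then $\B(\sigma)\preceq\B$ for
  some polymatroid $\sigma$ of type $P_n$ with $n\geq w$.
\end{lemma}

\begin{proof}
  The arcs point either away from each other or toward each other.
  The reverses of the essential arcs of $\B$ can serve as the
  essential arcs of $-\B$, and the negative of the set (\ref{eq:type})
  is a translate of that set.  So, replacing $\B$ by $-\B$ if needed,
  we may assume that there is a directed path $\ep_0,\ldots,\ep_m$
  with $\ep_0=\bar\ep'$ and $\ep_m=\ep$.  Let $S=L_\ep$ and
  $S'=L_{\ep'}$.  The sets $S$ and $S'$ are disjoint, and all other
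  leaves are side leaves.

  Let $\C$ be the tree system defined by the retained inequalities
  other than those for $\ep$ and $\ep'$, so $\B\subseteq\C$.  In this
  proof, fillings, side vectors, and admissibility refer to $\C$,
  while $a$ and $b$ still refer to $\B$.  Let $\mathbf{a}$ and
  $\mathbf{b}$ be the sequences in Lemma \ref{lem:path} for $\B$, and
  let $\mathbf{A}$ and $\mathbf{B}$ be those for $\C$.  The intervals
  $I_t$ for $\C$ contain those for $\B$, so all four sequences are
  admissible.  Also, $\mathbf{A}\leq\mathbf{a}$ and
  $\mathbf{a}+w\leq\mathbf{b}\leq\mathbf{B}$.  Since $\ep$ and $\ep'$
  are essential, $\mathbf{B}_m>\mathbf{b}_m$ and
  $\mathbf{A}_0<\mathbf{a}_0$.

  \begin{sublemma}\label{sub:profile}
    There is an integer $n\geq w$ and an admissible sequence $y$ with
    $\mathbf{A}\leq y-n$, $y\leq\mathbf{B}$, $y_m=b(\ep)+1$, and
    $n-y_0=b(\ep')+1$.
  \end{sublemma}

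  Let $u=\min(\mathbf{B},\mathbf{b}+1)$ and
  $v=\max(\mathbf{A},\mathbf{a}-1)$.  These sequences are admissible,
  and
  $$\mathbf{A}\leq v,\qquad v+w\leq u\leq\mathbf{B},\qquad
  u_m=b(\ep)+1,\qquad -v_0=b(\ep')+1.$$
  So it suffices to find $n\geq w$ and an admissible $y$ with
  $v+n\leq y\leq u$, $y_m=u_m$, and $y_0=v_0+n$.  Define the
  admissible sequence $g$ by $g_t=u_m+\sum_{s>t}\min I_s$.  Since $u$
  is admissible, $g\leq u$.  If $g_0\leq v_0+w$, then $n=w$ and
  $y=\max(g,v+w)$ have the required properties.  Otherwise, let
  $n=g_0-v_0$ and $y=g$.  In this case, since $v$ is admissible,
  $$v_t+n\leq v_0-\sum_{s\leq t}\min I_s+n=g_t$$
  for all $t$.  Thus, \ref{sub:profile} holds.

  By Lemma \ref{lem:chain}, there are fillings $p\leq q$ of $\ep$ with
  sums $y_m-n$ and $y_m$, and fillings $p'\leq q'$ of $\ep'$ with sums
  $-y_0$ and $n-y_0$.

  \begin{sublemma}\label{sub:two}
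    We can choose these fillings so that each of $q-p$ and $q'-p'$ has
    at least two nonzero entries.
  \end{sublemma}

  Suppose that $q-p=n\one_e$, where $\one_e$ is the unit vector at
  $e\in S$.  The inequality for the arc into $e$ holds on $\C$, so some
  $x\in\B$ has $x_e\geq q_e$.  Since $x(S)\leq b(\ep)<q(S)$, we get
  $$x(S-e)<q(S-e)=p(S-e).$$
  Extend $p$ to a flow $\hat p\in\C$.  The sets $L_\delta$, where
  $\delta$ is a side arc of the directed path from $\ep$ to $e$,
  partition $S-e$.  So $x(\delta)<\hat p(\delta)$ for one such arc
  $\delta$.  By conservation, there is a directed path from $\delta$
  to a leaf $f$ on each arc of which $x$ is less than $\hat p$.
  Consider the flow $\hat p+\one_e-\one_f$.  On the path from $\delta$
  to $f$, its values are between those of $x$ and $\hat p$.  On the
  path from the tail of $\delta$ to $e$, they are between those given
  by $p$ and $q$.  On all other edges, it agrees with $\hat p$.  It is
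  therefore in $\C$, and we can replace $p$ by $p+\one_e-\one_f$.  Now
  $q-p=(n-1)\one_e+\one_f$, and $n\geq2$.  The same argument applies
  to $p'$ and $q'$, so \ref{sub:two} holds.

  Let $z$ be a side vector for $y$, and let $Q$ be the box whose least
  and greatest members are $(p,z,p')$ and $(q,z,q')$.  We claim that
  each flow $x$ in $Q$ is in $\C$.  Its profile is $y-k$, where
  $k=q(S)-x(S)$ lies in $[0,n]$, so it satisfies the bounds on the
  path by \ref{sub:profile}.  On each edge beyond $\ep$, its value is
  between those given by $p$ and $q$, and likewise for $\ep'$.  The
  choice of $z$ takes care of all other edges, so the claim holds.

  Thus, a flow $x$ in $Q$ is in $\B$ if and only if $x(S)\leq b(\ep)$
  and $x(S')\leq b(\ep')$, that is, if and only if $x$ restricts
  neither to $q$ on $S$ nor to $q'$ on $S'$.  The sum of $(p,z,p')$ is
  $(y_m-n)+(y_0-y_m)-y_0=-n$.  So subtracting $(p,z,p')$ from the
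  members of $\B\cap Q$, and removing the coordinates that are
  constant on $Q$, gives the set (\ref{eq:type}), where $\lambda$ and
  $\mu$ list the nonzero entries of $q-p$ and $q'-p'$.  The lemma now
  follows from \ref{sub:two}.
\end{proof}

\section{The structure when large polymatroids of type $P_n$ are
  excluded}\label{sec:structure}

Fix an integer $w\geq2$.  Call a tree system \emph{$w$-tame} if no set
of the form (\ref{eq:type}) with $n\geq w$ embeds in it.  An edge or
arc is \emph{narrow} if its width is less than $w$.  A \emph{region}
is a component of the forest that remains when the leaves and the
narrow edges are deleted.  A \emph{port} of a region $R$ is an arc
whose tail is in $R$ and whose head is not.  Each port is narrow or
has a leaf as its head, and the sets $L_\pi$, as $\pi$ ranges over the
ports of $R$, partition $L$.

The next lemma says that each region imposes on its ports the kind of
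inequalities that define a nested matroid.

\begin{lemma}\label{lem:region}
  Let $R$ be a region of a $w$-tame tree system $\B$.  There is a flow
  $c\in\B$ and an ordered partition $(G_1,\ldots,G_k)$ of the ports of
  $R$, with empty parts allowed, such that a vector $x\in\Z^L$ is in
  $\B$ if and only if
  \begin{enumerate}
  \item the restriction of $x$ to $L_\pi$ is a filling of $\pi$ for
    each port $\pi$, and
  \item $\sum_{\pi\in G_1\cup\cdots\cup G_t}
    \bigl(x(L_\pi)-c(\pi)\bigr)\leq0$ for $1\leq t\leq k$, with
    equality for $t=k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:opposed}, no two essential arcs with both ends in
  $R$ are opposed.  So the sets of vertices beyond these arcs form a
  chain.  List the arcs as $\delta_1,\ldots,\delta_{k-1}$, with these
  sets increasing.  If $k=1$, let $c$ be any member of $\B$.
  Otherwise, the directed path from $\delta_{k-1}$ to $\delta_1$
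  contains every $\delta_t$, so Lemma \ref{lem:path} gives $c\in\B$
  with $c(\delta_t)=b(\delta_t)$ for all $t$.  Define the partition by
  letting $G_1\cup\cdots\cup G_t$, for $t<k$, be the set of ports
  whose tails are beyond $\delta_t$.

  For $t<k$, the inequality in (2) is now
  $x(L_{\delta_t})\leq b(\delta_t)$, and the equality for $t=k$ says
  that $x$ is a flow.  So all members of $\B$ satisfy (1) and (2).
  Conversely, (1) gives the bounds on all edges that are not in $R$,
  and (2) gives the retained inequalities on the edges in $R$.
\end{proof}

We fix $c$ and $(G_1,\ldots,G_k)$ for each region.  A \emph{stem} is a
narrow arc, of some $w$-tame tree system, whose head is not a leaf.
For stems $\ep$ and $\ep'$, possibly of different tree systems, write
$\ep\leq\ep'$ if they have the same width and
$\F(\ep)\preceq\F(\ep')$.

We compare stems by means of codes, which are written with two kinds
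of letters.  A \emph{pointed set} is a pair $(\F,\gamma)$, where $\F$
is a finite nonempty subset of some $\Z^F$ and $\gamma\in\Z$.  Write
$(\F,\gamma)\leq(\F',\gamma')$ if some embedding of $\F$ in $\F'$
increases the sum of each vector by $\gamma'-\gamma$.  A \emph{marker}
is a pair of integers from $[0,w-1]$; each marker is comparable only
to itself.

Let $\ep$ be a stem, and let $R$ be the region that contains its head.
Then $\bar\ep$ is a port of $R$; we call the other ports of $R$ the
\emph{exits} of $\ep$.  To form the \emph{code} of $\ep$, list each
part of $(G_1,\ldots,G_k)$ in some order, replace each exit $\pi$ by
the pointed set $(\F(\pi),c(\pi))$, and replace $\bar\ep$ by the
marker $(c(\ep)-a(\ep),\,b(\ep)-c(\ep))$.  A code is thus a sequence
of sequences of letters.  We order codes by applying the order on
sequences twice.

\begin{lemma}\label{lem:code}
  If the code of $\ep$ is at most the code of $\ep'$, then
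  $\ep\leq\ep'$.
\end{lemma}

\begin{proof}
  For $s\in\Z^{L_\ep}$, let $d_\pi(s)=s(L_\pi)-c(\pi)$ for each exit
  $\pi$, and let $d_{\bar\ep}(s)$ be minus the sum of these numbers.
  Thus, $d_{\bar\ep}(s)=c(\ep)-s(L_\ep)$.  By Lemma \ref{lem:chain},
  some filling of $\bar\ep$ has sum $-s(L_\ep)$ if and only if
  $a(\ep)\leq s(L_\ep)\leq b(\ep)$.  So, by Lemma \ref{lem:region},
  $s\in\F(\ep)$ if and only if
  \begin{itemize}
  \item[(i)] $s$ restricts to a filling of each exit,
  \item[(ii)] $-\beta\leq d_{\bar\ep}(s)\leq\alpha$, where
    $(\alpha,\beta)$ is the marker of $\ep$, and
  \item[(iii)] $\sum_{\pi\in G_1\cup\cdots\cup G_t}d_\pi(s)\leq0$ for
    $1\leq t\leq k$.
  \end{itemize}
  The same description applies to $\ep'$, with its flow $c'$ and its
  partition $(G'_1,\ldots,G'_l)$.

  The hypothesis gives indices $i_1<\cdots<i_k$ and an injection
  $\pi\mapsto\pi'$ of ports that maps each $G_t$ into $G'_{i_t}$, such
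  that the letter of $\pi$ is at most that of $\pi'$.  Each code has
  exactly one marker, so $\bar\ep$ is mapped to $\bar\ep'$ and the
  markers are equal.  In particular, $\ep$ and $\ep'$ have the same
  width.  For each exit $\pi$ of $\ep$, take an embedding $\phi_\pi$
  that increases sums by $c'(\pi')-c(\pi)$, and a box $Q_\pi$, with
  $\phi_\pi(\F(\pi))=\F(\pi')\cap Q_\pi$.

  Define $\phi:\Z^{L_\ep}\to\Z^{L_{\ep'}}$ as follows.  On $L_{\pi'}$,
  the vector $\phi(s)$ is the image under $\phi_\pi$ of the
  restriction of $s$ to $L_\pi$.  Beyond each exit of $\ep'$ that is
  not of the form $\pi'$, it agrees with $c'$.  Let $Q$ be the product
  of the boxes $Q_\pi$ and these constant vectors.  The vectors in $Q$
  that satisfy (i) for $\ep'$ are exactly the vectors $\phi(s)$ for
  which $s$ satisfies (i) for $\ep$.

  Now $d_{\pi'}(\phi(s))=d_\pi(s)$ for each exit $\pi$, and $d$ is $0$
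  at $\phi(s)$ for all other exits of $\ep'$.  Hence
  $d_{\bar\ep'}(\phi(s))=d_{\bar\ep}(s)$, and (ii) holds for $s$ if
  and only if it holds for $\phi(s)$.  The $t$-th sum in (iii) for $s$
  equals the $i_t$-th sum for $\phi(s)$, and every other sum for
  $\phi(s)$ is $0$ or repeats one of these.  So (iii) holds for $s$ if
  and only if it holds for $\phi(s)$.  Therefore
  $\phi(\F(\ep))=\F(\ep')\cap Q$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first show that stems are well-quasi-ordered.  The induction below
is an adaptation of the proof of Friedman's extension of Kruskal's
theorem to trees with a gap condition (see \cite{Simpson}, and
\cite{Kriz} for a generalization).  It uses the minimal bad sequences
of Nash-Williams \cite{NW}.

\begin{lemma}\label{lem:stems}
  For each $w\geq2$, the stems of all $w$-tame tree systems are
  well-quasi-ordered.
\end{lemma}

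\begin{proof}
  For a stem $\ep$ and $0\leq j\leq w$, let $D_j(\ep)$ be the set of
  stems $\delta\neq\ep$ of width less than $j$ for which there is a
  directed path from $\ep$ to $\delta$ on which all arcs strictly
  between $\ep$ and $\delta$ have width at least $j$.  For a set
  $\mathcal{X}$ of stems, let $D_j(\mathcal{X})$ be the union of the
  sets $D_j(\ep)$ with $\ep\in\mathcal{X}$.  Since $D_0(\mathcal{X})$
  is empty, the lemma is the case $j=0$ of the following statement,
  which we prove by downward induction on $j$.

  \begin{sublemma}\label{sub:induct}
    For every set $\mathcal{X}$ of stems, if $D_j(\mathcal{X})$ is
    well-quasi-ordered, then so is $\mathcal{X}$.
  \end{sublemma}

  Let $j=w$.  By Lemma \ref{lem:code} and two applications of Higman's
  lemma, it suffices to show that the letters in the codes of the
  members of $\mathcal{X}$ are well-quasi-ordered.  There are only
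  finitely many markers.  If the head of an exit $\pi$ is a leaf, then
  $\F(\pi)$ is the interval $[a(\pi),b(\pi)]$.  One such letter is at
  most another whenever the pairs $(c(\pi)-a(\pi),\,b(\pi)-c(\pi))$ of
  nonnegative integers compare coordinatewise, so these letters are
  well-quasi-ordered.  All other exits are in $D_w(\mathcal{X})$.  If
  $\pi\leq\pi'$ for two of them, then, since their widths are equal,
  an embedding of $\F(\pi)$ in $\F(\pi')$ must increase sums by
  $a(\pi')-a(\pi)$.  So the letter of $\pi$ is at most that of $\pi'$
  provided that the number $c(\pi)-a(\pi)$ is the same for both.  This
  number takes at most $w$ values, so these letters are also
  well-quasi-ordered.

  Now let $j<w$, assume that \ref{sub:induct} holds for $j+1$, and
  assume that $\mathcal{D}=D_j(\mathcal{X})$ is well-quasi-ordered.
  Let $\mathcal{Y}$ be the set of all stems $\eta$ of width $j$ with
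  $D_j(\eta)\subseteq\mathcal{D}$.  Let $\ep$ be any stem and let
  $\delta\in D_{j+1}(\ep)$.  If $\delta$ has width less than $j$, then
  $\delta\in D_j(\ep)$; if it has width $j$, then
  $D_j(\delta)\subseteq D_j(\ep)$.  Hence
  \begin{equation}\label{eq:DY}
    D_{j+1}(\mathcal{X}\cup\mathcal{Y})\subseteq\mathcal{D}\cup\mathcal{Y}.
  \end{equation}
  By the induction hypothesis, it suffices to show that $\mathcal{Y}$
  is well-quasi-ordered.

  Suppose that it is not.  Choose an infinite bad sequence
  $\eta_1,\eta_2,\ldots$ in $\mathcal{Y}$ so that, given
  $\eta_1,\ldots,\eta_{i-1}$, the number of edges beyond $\eta_i$ is
  as small as possible.  Let $\mathcal{Z}$ be the set of stems of
  width $j$ that are in some $D_{j+1}(\eta_i)$.  By (\ref{eq:DY}),
  $\mathcal{Z}\subseteq\mathcal{Y}$.  If
  $\zeta\in\mathcal{Z}\cap D_{j+1}(\eta_i)$, then fewer edges are
  beyond $\zeta$ than beyond $\eta_i$, and $\zeta\leq\eta_i$ by part
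  (3) of Lemma \ref{lem:path}.

  Suppose that $\zeta_1,\zeta_2,\ldots$ is an infinite bad sequence in
  $\mathcal{Z}$, with $\zeta_h\in D_{j+1}(\eta_{i(h)})$.  Choose $h$
  with $i(h)$ least, and consider
  $$\eta_1,\ldots,\eta_{i(h)-1},\zeta_h,\zeta_{h+1},\ldots.$$
  If $\eta_i\leq\zeta_{h'}$ with $i<i(h)$, then
  $\eta_i\leq\eta_{i(h')}$ and $i<i(h')$, which is impossible.  So
  this sequence is bad, contrary to the choice of $\eta_{i(h)}$.
  Thus, $\mathcal{Z}$ is well-quasi-ordered.  Each $D_{j+1}(\eta_i)$
  is contained in $\mathcal{D}\cup\mathcal{Z}$, so, by the induction
  hypothesis, $\{\eta_1,\eta_2,\ldots\}$ is well-quasi-ordered.  This
  contradiction proves \ref{sub:induct}.
\end{proof}

We can now give the main result.

\begin{thm}\label{thm:main}\
  \begin{enumerate}
  \item A class of bilaminar polymatroids that is closed under
    embedded minors is well-quasi-ordered by $\preceq$ if and only if
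    it contains polymatroids of type $P_n$ for only finitely many $n$.
  \item A minor-closed class of bilaminar matroids is
    well-quasi-ordered by the minor relation if and only if it
    contains $P_n$ for only finitely many $n$.
  \end{enumerate}
\end{thm}

\begin{proof}
  In both parts, the condition is necessary by Lemma
  \ref{lem:antichain}.

  For (1), choose $w\geq2$ so that the class has no member of type
  $P_n$ with $n\geq w$.  Polymatroids with at most one element fall
  into two equivalence classes under $\preceq$, so we may ignore them.
  For each other member $\rho$, take a tree system of $\rho$.  The
  coordinate $*$ is constant on it, and no coordinate is constant on
  the set (\ref{eq:type}).  So an embedding of that set in the tree
  system would give one in $\B(\rho)$, and hence the tree system is
  $w$-tame.  The arc that leaves $*$ is a stem whose set of fillings
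  is $\B(\rho)$.  Now apply Lemma \ref{lem:stems}.

  For (2), choose $w\geq2$ so that the class does not contain $P_n$
  for any $n\geq w$.  By Lemma \ref{lem:matroid}, no member has an
  embedded minor of type $P_n$ with $n\geq w$.  Applying (1) to the
  class of all embedded minors of members shows that the class is
  well-quasi-ordered by $\preceq$.  Let $M_1,M_2,\ldots$ be members,
  and let $N_i$ be obtained from $M_i$ by deleting its loops and
  coloops.  There are $i<j$ such that $N_i\preceq N_j$ and $M_j$ has
  at least as many loops, and at least as many coloops, as $M_i$.  By
  Lemma \ref{lem:matroid}, $N_i$ is isomorphic to a minor of $N_j$, so
  $M_i$ is isomorphic to a minor of $M_j$.
\end{proof}

\begin{cor}\label{cor:excluded}
  Let $\mathcal{M}$ be a minor-closed class of bilaminar matroids that
  contains only finitely many $P_n$.  Apart from matroids $P_n$, only
  finitely many excluded minors for $\mathcal{M}$ are bilaminar.  In
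  particular, if $\mathcal{M}$ consists of lattice path matroids, then
  all but finitely many of its excluded minors are matroids $P_n$ or
  excluded minors for the class of lattice path matroids.  The same
  holds with laminar in place of lattice path.
\end{cor}

\begin{proof}
  Suppose that $P_n\notin\mathcal{M}$ for all $n\geq w$.  An excluded
  minor that is not one of the matroids $P_n$ has no $P_n$-minor with
  $n\geq w$.  The bilaminar matroids with no such minor are
  well-quasi-ordered by Theorem \ref{thm:main}, and the excluded
  minors form an antichain, so the first assertion holds.  For the
  others, note that if $\mathcal{M}$ is contained in a minor-closed
  class $\mathcal{K}$, then each excluded minor for $\mathcal{M}$
  either is in $\mathcal{K}$ or is an excluded minor for
  $\mathcal{K}$.
\end{proof}

The counterpart for polymatroids follows from the fact that an
upward-closed subset of a well-quasi-ordered set is generated by
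finitely many members.  If a class $\mathcal{P}$ as in part (1) of
Theorem \ref{thm:main} has no member of type $P_n$ with $n\geq w$,
then there is a finite set $\mathcal{E}$ such that a bilaminar
polymatroid is in $\mathcal{P}$ if and only if none of its embedded
minors is in $\mathcal{E}$ or has type $P_n$ with $n\geq w$.

When finitely many matroids are excluded, the condition in Theorem
\ref{thm:main} can be checked by inspection.

\begin{cor}\label{cor:decide}
  Let $\mathcal{K}$ be the class of lattice path matroids, of laminar
  matroids, or of bilaminar matroids, and let $\mathcal{N}$ be a
  finite set of matroids.  The members of $\mathcal{K}$ that have no
  minor isomorphic to a member of $\mathcal{N}$ are well-quasi-ordered
  if and only if some member of $\mathcal{N}$ has at most one
  nonbasis.
\end{cor}

\begin{proof}
  The class $\mathcal{K}$ is minor-closed and contains every $P_n$.
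  By Lemma \ref{lem:proper}, for all sufficiently large $n$, the
  matroid $P_n$ has a minor isomorphic to a member of $\mathcal{N}$ if
  and only if some member of $\mathcal{N}$ has at most one nonbasis.
  Now apply Theorem \ref{thm:main}.
\end{proof}

Theorem \ref{thm:main} does not extend to all matroids.  The rank-$3$
matroids that consist of a ring of three-point lines form an infinite
antichain (see \cite[Chapter 14]{Oxley}), and they have no $P_n$-minor
with $n\geq4$.  We do not know whether the theorem extends to the
multi-path matroids of \cite{BG}; our proof of Lemma \ref{lem:opposed}
depends on the flows being on a tree.

\end{document}
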